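\documentclass[conference]{IEEEtran}
\usepackage{proof,amsmath,amssymb,stmaryrd,xspace}

\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent\emph{Proof}~}{~$\Box$\par\smallskip}

\newcommand{\B}{\textbf{B}\xspace}
\newcommand{\F}{\textbf{F}\xspace}
\newcommand{\Fs}{\textbf{F}$^*$\xspace}
\newcommand{\Rules}{\mathcal{R}}
\newcommand{\Ats}{\mathcal{A}}
\newcommand{\Pv}{\mathcal{P}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\foc}[1]{\lVert #1\rVert}
\newcommand{\rn}[1]{\textsl{#1}}
\newcommand{\dn}{\mathord{\Downarrow}}

\begin{document}
\title{A short proof of the completeness\\ of two-phase proof search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller's Proof Search Framework has two inference systems: a permissive
system \B and a two-phase system \F designed for search. Its central
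theorem says that they prove the same sequents, and the published
argument rests on permuting inference rules. We give a short proof that
uses no permutations, no termination measure, and no cut elimination:
expressions denote sets, and each rule of \B becomes one inclusion. As
printed, the theorem is false for some specifications, because a proviso
on one rule of \F loses proofs. We give counterexamples, prove the
theorem for all specifications once that proviso is waived at certain
occurrences of atoms, and characterize the specifications for which it
holds unchanged.
\end{abstract}

\section{Introduction}

Since Gentzen~\cite{gentzen}, normal forms for sequent proofs have
usually been obtained by moving one inference rule past another. Each
move is easy to check. However, there is a move for every pair of rules,
and one must also show that the moves come to an end.

The Proof Search Framework (\textbf{PSF}) of Miller~\cite{miller} depends
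on such a normal form. A specification $\Rules$ gets its meaning from
the system \B, while its synthetic inference rules are computed in the
system \F. The two are connected by the completeness theorem
\cite[Proposition~8]{miller}:
\begin{quote}
$\vdash\Delta$ has a \B-proof if and only if it has an \F-proof.
\end{quote}
We prove this theorem by one induction on \B-proofs, with about a line
for each rule, and a few short auxiliary inductions. The method is the
syntactic phase model of Okada~\cite{okada}, which
Bastenhof~\cite{bastenhof} applied to focusing. No result
of~\cite{miller}, or of any other paper, is assumed.

The statement needs a correction, since it fails for two specifications
with two rules each (Proposition~\ref{p:fail}). The cause is the proviso
that \F may never release an atom of positive bias. We single out the
\emph{unsafe} occurrences of such atoms and waive the proviso for those
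alone. The theorem then holds for every specification
(Proposition~\ref{p:main}). When there is no unsafe occurrence, as in
Miller's encodings of natural deduction and sequent calculus, it holds
for \F itself. Proposition~\ref{p:exact} determines exactly when the
printed statement is true.

\section{The proof motivated}

In \textbf{PSF}, a gap in a proof is a multiset of atoms and debts, which
we call a state. Our model is built from the set of those states that \F
can prove. Three observations make \B sound for it.

\paragraph{Right rules are equations}
An expression denotes a set of states, with $+$ read as union and
$\times$ as the pointwise product. The right rules then say only that
product distributes over union, so their position in a proof is
irrelevant.

\paragraph{Left expressions can be replaced by tests}
A \B-proof may interleave its work on several left expressions. Rather
than untangle that work, we replace each left expression by an arbitrary
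state that yields a provable state when joined with any state that the
expression denotes. For a member of $\Rules$, the empty state is such a
test.

\paragraph{A positive atom denotes the states that pay its debt}
This makes the debit rules true by definition. Since an expression has
the same meaning on both sides of a sequent, the initial rule needs no
reduction to atoms.

\section{The inference systems \B and \F}

\begin{figure}[t]
\small
\textsc{Right rules}
\[
\infer{\Gamma\vdash\Zero,\Delta}{}\qquad
\infer{\Gamma\vdash E_1+E_2,\Delta}
      {\Gamma\vdash E_1,\Delta & \Gamma\vdash E_2,\Delta}
\]
\[
\infer{\Gamma\vdash\One,\Delta}{\Gamma\vdash\Delta}\qquad
\infer{\Gamma\vdash E_1\times E_2,\Delta}{\Gamma\vdash E_1,E_2,\Delta}
\]
\textsc{Left rules}
\[
\infer{\One\vdash}{}\quad
\infer{\Gamma,R_1+R_2\vdash\Delta}{\Gamma,R_i\vdash\Delta}\quad
\infer{\Gamma_1,\Gamma_2,R_1\times R_2\vdash\Delta_1,\Delta_2}
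      {\Gamma_1,R_1\vdash\Delta_1 & \Gamma_2,R_2\vdash\Delta_2}
\]
\[
\infer{\Gamma_1,\Gamma_2,R\mapsto E\vdash\Delta_1,\Delta_2}
      {\Gamma_1,R\vdash\Delta_1 & \Gamma_2\vdash E,\Delta_2}\qquad
\infer{\Gamma,R\Mapsto E\vdash\Upsilon,\Delta}
      {R\vdash\Upsilon & \Gamma\vdash E,\Delta}
\]
\[
\infer[\rn{debit}_1]{\Gamma,A\vdash\Delta}
      {\Gamma\vdash\bar A,\Delta & \delta(A)=+1}\quad
\infer[\rn{debit}_2]{S\vdash\Upsilon}
      {\vdash\bar S,\Upsilon & \delta(S)=+2}
\]
\[
\infer[\rn{decide},\ \Gamma\subseteq\Rules\text{ finite and non-empty}]
      {\vdash\Delta}{\Gamma\vdash\Delta}
\]
\textsc{Identity and structural rules}
\[
\infer[\rn{init}]{E\vdash E}{}\quad
\infer[\rn{iou}]{\vdash\bar A,A}{}\quad
\infer{\Gamma\vdash\Delta,S}{\Gamma\vdash\Delta,S,S}\quad
\infer{\Gamma\vdash\Delta,S}{\Gamma\vdash\Delta}
\]
\caption{The system \B of~\cite{miller}.}
\label{f:b}
\end{figure}

\begin{figure}[t]
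\small
The four right rules of \B with $\Gamma$ empty, together with:
\[
\infer[\rn{decide},\ R\in\Rules]{\vdash\Ats,\Upsilon}
      {\dn R\vdash\Ats,\Upsilon}\qquad
\infer{\dn R_1+R_2\vdash\Ats,\Upsilon}{\dn R_i\vdash\Ats,\Upsilon}
\]
\[
\infer{\dn\One\vdash\Upsilon}{}\qquad
\infer{\dn R_1\times R_2\vdash\Ats_1,\Ats_2,\Upsilon}
      {\dn R_1\vdash\Ats_1,\Upsilon & \dn R_2\vdash\Ats_2,\Upsilon}
\]
\[
\infer{\dn R\mapsto E\vdash\Ats_1,\Ats_2,\Upsilon}
      {\dn R\vdash\Ats_1,\Upsilon & \vdash E\Downarrow\Ats_2,\Upsilon}
\quad
\infer{\dn R\Mapsto E\vdash\Ats,\Upsilon}
      {\dn R\vdash\Upsilon & \vdash E\Downarrow\Ats,\Upsilon}
\]
\[
\infer[\rn{release}\,\dag]{\vdash E\Downarrow\Ats,\Upsilon}
      {\vdash E,\Ats,\Upsilon}\qquad
\infer[\rn{initR}]{\vdash A\Downarrow\bar A,\Upsilon}{\delta(A)>0}
\]
\[
\infer[\rn{initL}]{\dn A\vdash A,\Upsilon}{\delta(A)<0}\qquad
\infer[\rn{iou}]{\vdash\bar A,A,\Upsilon}{\delta(A)>0}
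\]
\[
\infer[\rn{debit}_1]{\dn A\vdash\Ats,\Upsilon}
      {\vdash\bar A,\Ats,\Upsilon & \delta(A)=+1}\quad
\infer[\rn{debit}_2]{\dn S\vdash\Upsilon}
      {\vdash\bar S,\Upsilon & \delta(S)=+2}
\]
\caption{The system \F of~\cite{miller}. The proviso $\dag$ requires that
$E$ not be a positive atom.}
\label{f:f}
\end{figure}

Figs.~\ref{f:b} and~\ref{f:f} recall the two systems. Every atom $A$ has
a bias $\delta(A)\in\{\pm1,\pm2\}$. It is \emph{positive} or
\emph{negative} according to the sign of its bias, and \emph{classical}
if its bias is $\pm2$. Expressions are given by
\begin{align*}
E&::=A\mid\Zero\mid\One\mid E+E\mid E\times E,\\
R&::=A\mid\Zero\mid\One\mid R+R\mid R\times R
     \mid R\mapsto E\mid R\Mapsto E,
\end{align*}
where the arrows associate to the left. A specification $\Rules$ is a
set of $R$-expressions. A \emph{debt} has the form $\bar A$ with $A$
positive. These are the only debts that a rule can create; debts of
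negative atoms are treated after Proposition~\ref{p:main}.

The letter $S$ stands for a classical atom. The letters $\Gamma$,
$\Delta$, $\Ats$, and $\Upsilon$ stand for finite multisets of,
respectively, $R$-expressions, $E$-expressions and debts, atoms and
debts, and classical atoms. The \emph{context} of $\vdash\Delta$ is
$\Delta$, and that of $\dn R\vdash\Ats$ or $\vdash E\Downarrow\Ats$ is
$\Ats$.

\begin{prop}[The proviso loses proofs]\label{p:fail}
In each of the following cases, the sequent is provable in \B but not in
\F.
\begin{enumerate}
\item The sequent $\vdash b$, where $\Rules=\{S,\ b\mapsto S\}$,
      $\delta(b)=-1$, and $\delta(S)=+2$.
\item The empty sequent, where
      $\Rules=\{a,\ (\One\mapsto a)\Mapsto\Zero\}$ and $\delta(a)=+1$.
\end{enumerate}
\end{prop}

\begin{proof}
In \B, \rn{decide} and \rn{init} prove $\vdash S$, respectively
$\vdash a$. Deciding on the second member of $\Rules$ then proves the
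given sequent.

Now consider \F. In case~1, deciding on $S$ fails because $\rn{debit}_2$
does not accept $b$ in its context. Deciding on $b\mapsto S$ requires
$\vdash S\Downarrow\Ats$ for some $\Ats$ without debts, and neither
\rn{release} nor \rn{initR} applies. In case~2, consider the sequents
$\vdash\bar a,\dots,\bar a$ with zero or more debts. None is an axiom.
Deciding on the second rule requires $\vdash a\Downarrow{}$ with an empty
context, which is unprovable. Deciding on $a$ only adds another
$\bar a$. So none of these sequents has a finite proof.
\end{proof}

The problem is also visible in \cite[Section~V-A]{miller}. The Fibonacci
sequents are reported there to be unprovable for large $n$ under the bias
$+2$, although they have \B-proofs that make no use of the bias.

An \emph{output} is the displayed occurrence of $E$ in a subexpression
$R\mapsto E$ or $R\Mapsto E$ of a member of $\Rules$. An output is
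\emph{unsafe} if it is a positive atom and is of neither of the following
two kinds.
\begin{itemize}
\item[(i)] It has bias $+1$ and does not lie inside the left argument of
a $\Mapsto$.
\item[(ii)] It has bias $+2$ and is the final $S$ of a member of $\Rules$
of the form $R'\Mapsto S$ or $C\mapsto S$, where $C$ is an $E$-expression
whose atoms are all classical.
\end{itemize}
Mark the unsafe outputs, and let \Fs be \F with \rn{release} also allowed
on marked outputs. The marks have no other effect. If $\Rules$ has no
unsafe output, then \Fs is \F.

\begin{prop}[Soundness]\label{p:sound}
If $\vdash\Delta$ is provable in \F or \Fs, then it is provable in \B.
\end{prop}

\begin{proof}
Erase $\Downarrow$, reading $\vdash E\Downarrow\Ats$ as $\vdash E,\Ats$.
Then \rn{release} disappears, and \rn{initL} and \rn{initR} become
\rn{init} and \rn{iou}. Every other rule becomes the \B rule of the same
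shape. Add weakenings of $\Upsilon$ below axioms and contractions of
$\Upsilon$ below two-premise left rules.
\end{proof}

\section{The interpretation of \B in \F}

Until Proposition~\ref{p:rules}, the proviso $\dag$ plays no role. Thus
``provable'' may refer either to \F or to \Fs, as long as the choice is
fixed.

\begin{prop}[Structural rules]\label{p:struct}
A provable sequent remains provable when the classical atoms of its
context are replaced by any $\Upsilon'$ that contains each of them at
least once.
\end{prop}

\begin{proof}
By induction on the proof. Keep the last rule and pass all of $\Upsilon'$
to every premise, as the rules permit. A classical atom needed by
\rn{initL} or \rn{iou} is still present in $\Upsilon'$.
\end{proof}

A \emph{state} is a finite multiset of atoms and debts in which repeated
copies of a classical atom count as one. By Proposition~\ref{p:struct},
states can serve as contexts. They form a commutative monoid under
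multiset union, which we write as juxtaposition, with unit $\varepsilon$.
For sets of states, put $XY=\{mn: m\in X,\ n\in Y\}$. Let
\begin{align*}
K&=\{m: m\text{ contains only classical atoms}\},\\
\Pv&=\{m:{}\vdash m\text{ is provable}\},\\
X^\perp&=\{m: mX\subseteq\Pv\}.
\end{align*}
Every $m\in K$ satisfies $mm=m$. Proposition~\ref{p:struct} gives
$K\Pv=\Pv$, and hence $KX^\perp=X^\perp$.

The operation $X\mapsto X^{\perp\perp}$ is monotone, and
$X\subseteq X^{\perp\perp}$. If $XW\subseteq\Pv$, then
$W\subseteq X^\perp$, so
\begin{equation}\label{e:test}
XW\subseteq\Pv\quad\text{implies}\quad X^{\perp\perp}W\subseteq\Pv.
\end{equation}
Applying this twice to $XY(XY)^\perp\subseteq\Pv$ yields
\begin{equation}\label{e:prod}
X^{\perp\perp}Y^{\perp\perp}\subseteq(XY)^{\perp\perp}.
\end{equation}

Expressions and debts denote the following sets of states.
\[
\sem{A}=\begin{cases}
AK&\text{if }\delta(A)<0\\
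\{\bar A\}^\perp&\text{if }\delta(A)=+1\\
\{\bar A\}^\perp\cap K&\text{if }\delta(A)=+2
\end{cases}
\qquad
\begin{aligned}
\sem{\bar A}&=\bar AK\\ \sem{\Zero}&=\emptyset\\ \sem{\One}&=K
\end{aligned}
\]
\begin{align*}
\sem{R_1+R_2}&=\sem{R_1}\cup\sem{R_2}\\
\sem{R_1\times R_2}&=\sem{R_1}\sem{R_2}\\
\sem{R\mapsto E}&=\sem{R}\sem{E}^\perp\\
\sem{R\Mapsto E}&=(\sem{R}\cap K)\sem{E}^\perp
\end{align*}
Each of these sets is unchanged when multiplied by $K$. Also,
$\sem{S}\subseteq K$ for classical $S$, and $A\in\sem{A}$ for every atom
(by \rn{iou} when $A$ is positive).

Let $\sem{\Delta}$ be the product of the denotations of the members of
$\Delta$, and let it be $K$ when $\Delta$ is empty. In particular,
$\sem{\Upsilon}\subseteq K$. The right rules correspond to the equations
\begin{equation}\label{e:right}
\begin{gathered}
\sem{\Zero,\Delta}=\emptyset,\qquad
\sem{E_1+E_2,\Delta}=\sem{E_1,\Delta}\cup\sem{E_2,\Delta},\\
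\sem{\One,\Delta}=\sem{\Delta},\qquad
\sem{E_1\times E_2,\Delta}=\sem{E_1,E_2,\Delta}.
\end{gathered}
\end{equation}

\begin{prop}[The right phase]\label{p:right}
If $m\in\sem{\Delta}^\perp$, then $\vdash\Delta,m$ is provable.
\end{prop}

\begin{proof}
By induction on the number of connectives and units in $\Delta$. If there
are none, then $\Delta$ is a state that belongs to $\sem{\Delta}$, so
$\Delta m\in\Pv$. Otherwise apply a right rule. Each premise has the form
$\vdash\Delta',m$ with $\Delta'$ smaller, and
$\sem{\Delta'}\subseteq\sem{\Delta}$ by~\eqref{e:right}.
\end{proof}

Let $\Gamma^\perp$ be the product of the sets $\sem{R}^\perp$ for $R$ in
$\Gamma$, and let it be $\{\varepsilon\}$ when $\Gamma$ is empty. The
sequent $\Gamma\vdash\Delta$ is \emph{valid} if
\begin{itemize}
\item[(V1)] $\sem{\Delta}\Gamma^\perp\subseteq\Pv$, and
\item[(V2)] $\sem{\Delta}\subseteq\sem{R}$ in case $\Gamma$ is a single
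expression $R$.
\end{itemize}
When $\Gamma$ is a single expression, (V2) implies (V1).

\begin{prop}[Validity of \B]\label{p:valid}
Assume that $\sem{R}\subseteq\Pv$ for all $R\in\Rules$. Then every
sequent with a \B-proof is valid.
\end{prop}

\begin{proof}
By induction on the \B-proof.

Right rules and structural rules leave $\Gamma$ unchanged. They preserve
validity because the denotation of the conclusion's right side is
contained in the union of those of the premises. For right rules, this
is~\eqref{e:right}. For weakening and contraction, it follows from
$\sem{S}\subseteq K$, which gives
$\sem{\Delta,S}\subseteq\sem{\Delta}$ and
$\sem{S}\subseteq\sem{S}\sem{S}$.

The rule \rn{iou} is valid since $\sem{A}\subseteq\{\bar A\}^\perp$. For
\rn{decide}, the assumption gives $\varepsilon\in\Gamma^\perp$, so (V1)
for the premise gives $\sem{\Delta}\subseteq\Pv$.

Each remaining rule has a conclusion $\Gamma,R\vdash\Delta$ with $R$
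principal. Write $X^c$ for $X$ if this $\Gamma$ is empty, and for
$X^{\perp\perp}$ otherwise. In both cases $c$ is monotone,
$X\subseteq X^c$, and $X^cY^c\subseteq(XY)^c$. The conclusion is valid
exactly when the set $Z=\sem{\Delta}\Gamma^\perp$ is contained in
$\sem{R}^c$.

Let $\Gamma_j,\Delta_j$ be the side formulas of the $j$th premise, and
put $Z_j=\sem{\Delta_j}\Gamma_j^\perp$. A valid premise
$\Gamma_j,R'\vdash\Delta_j$ gives $Z_j\subseteq\sem{R'}^c$. This is (V2)
if $\Gamma$, and hence $\Gamma_j$, is empty, and it is (V1) otherwise. A
valid premise $\Gamma_j\vdash E,\Delta_j$ gives
$Z_j\subseteq\sem{E}^\perp$, and likewise with a debt in place of $E$.
Here are all the cases.
\[
\begin{array}{l@{\quad}l}
\rn{init},\ \One & Z=\sem{R}\\[2pt]
R_1+R_2 & Z=Z_1\subseteq\sem{R_i}^c\subseteq\sem{R}^c\\[2pt]
R_1\times R_2 &
  Z=Z_1Z_2\subseteq\sem{R_1}^c\sem{R_2}^c\subseteq\sem{R}^c\\[2pt]
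R_1\mapsto E &
  Z=Z_1Z_2\subseteq\sem{R_1}^c\sem{E}^\perp\subseteq\sem{R}^c\\[2pt]
R_1\Mapsto E &
  Z=\sem{\Upsilon}Z_2\subseteq(\sem{R_1}\cap K)\sem{E}^\perp=\sem{R}\\[2pt]
\rn{debit}_1 & Z=Z_1\subseteq\{\bar A\}^\perp=\sem{A}\\[2pt]
\rn{debit}_2 & Z=\sem{\Upsilon}\subseteq\{\bar S\}^\perp\cap K=\sem{S}
\end{array}
\]
The line for $\Mapsto$ uses (V2) for the premise $R_1\vdash\Upsilon$.
\end{proof}

It remains to verify the assumption of Proposition~\ref{p:valid}. This is
the only place where the kinds of outputs matter.

\begin{prop}[Rules preserve provability]\label{p:rules}
In \Fs, we have $\sem{R}\subseteq\Pv$ for all $R\in\Rules$.
\end{prop}

\begin{proof}
For a subexpression $Q$ of $R$ and an output $E$, let $\foc{Q}$ and
$H(E)$ be the sets of states $m$ for which $\dn Q\vdash m$, respectively
$\vdash E\Downarrow m$, is provable. By \rn{decide},
$\foc{R}\subseteq\Pv$. The other left rules, with
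Proposition~\ref{p:struct}, give
\begin{equation}\label{e:foc}
\begin{gathered}
\sem{A}\subseteq\foc{A},\qquad K\subseteq\foc{\One},\\
\foc{Q_1}\cup\foc{Q_2}\subseteq\foc{Q_1+Q_2},\\
\foc{Q_1}\,\foc{Q_2}\subseteq\foc{Q_1\times Q_2},\\
\foc{Q}\,H(E)\subseteq\foc{Q\mapsto E},\\
(\foc{Q}\cap K)\,H(E)\subseteq\foc{Q\Mapsto E}.
\end{gathered}
\end{equation}
If $E$ may be released, then $\sem{E}^\perp\subseteq H(E)$ by
Proposition~\ref{p:right}. Comparing~\eqref{e:foc} with the definition of
$\sem{\cdot}$, we get by induction on $Q$ that
\begin{equation}\label{e:plain}
\sem{Q}\subseteq\foc{Q}
\quad\text{if all outputs in $Q$ may be released.}
\end{equation}
This applies to the left argument of every $\Mapsto$, since any positive
atomic output inside it is marked.

Suppose that $R$ has no output of kind~(ii). An output that may not be
released is then an atom $A$ of bias $+1$, and \rn{initR} gives
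$\sem{A}^\perp=\{\bar A\}^{\perp\perp}\subseteq H(A)^{\perp\perp}$. So
$\sem{E}^\perp\subseteq H(E)^{\perp\perp}$ for every output $E$. The same
induction now gives $\sem{Q}\subseteq\foc{Q}^{\perp\perp}$,
using~\eqref{e:prod} for the products and~\eqref{e:plain} for the left
argument of $\Mapsto$. Finally, $\foc{R}^{\perp\perp}\subseteq\Pv$
by~\eqref{e:test}.

Suppose instead that $R$ is $Q\Mapsto S$ or $Q\mapsto S$, with $S$ of
kind~(ii). In the second form, $Q$ has no outputs and
$\sem{Q}\subseteq K$. Thus, in both forms, \eqref{e:plain} applies to $Q$
and $\sem{R}=(\sem{Q}\cap K)\sem{S}^\perp$. Let $m\in\sem{Q}\cap K$.
Since $\bar S\in H(S)$, \eqref{e:foc} gives
$m\bar S\in\foc{R}\subseteq\Pv$, which says that $m\in\sem{S}$. Therefore
$\sem{R}\subseteq\sem{S}\sem{S}^\perp\subseteq\Pv$.
\end{proof}

\begin{prop}[Completeness of two-phase proofs]\label{p:main}
For every specification $\Rules$, every bias assignment, and every
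multiset $\Delta$ of $E$-expressions and debts, $\vdash\Delta$ is
provable in \B if and only if it is provable in \Fs. If $\Rules$ has no
unsafe output, this is the case if and only if it is provable in \F.
\end{prop}

\begin{proof}
One direction is Proposition~\ref{p:sound}. If $\vdash\Delta$ has a
\B-proof, then $\sem{\Delta}\subseteq\Pv$ by Propositions~\ref{p:valid}
and~\ref{p:rules}. Apply Proposition~\ref{p:right} with $m=\varepsilon$.
\end{proof}

One may also admit debts of negative atoms in $\Delta$. For negative $A$,
the sequent $\vdash\bar A,A$ is an axiom of \B but not of \F, so the side
condition on \rn{iou} in Fig.~\ref{f:f} must then be dropped. With that
change, Proposition~\ref{p:main} still holds. The only new step is the
\rn{iou} case of Proposition~\ref{p:valid}. It asks for
$\bar AAK\subseteq\Pv$, which is the new axiom.

\section{Applications of the interpretation}

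\subsection{The exact scope of the printed theorem}

The absence of unsafe outputs is a sufficient condition that can be read
off the syntax. The interpretation also gives a necessary and sufficient
one.

\begin{prop}[Completeness of \F itself]\label{p:exact}
Compute $\Pv$ and $\sem{\cdot}$ from \F. Then \B and \F prove the same
sequents $\vdash\Delta$ if and only if $\sem{R}\subseteq\Pv$ for all
$R\in\Rules$.
\end{prop}

\begin{proof}
Given the inclusions, use Propositions~\ref{p:sound}, \ref{p:valid},
and~\ref{p:right} for \F. Conversely, if \F agrees with \B, then it
agrees with \Fs by Proposition~\ref{p:main}. The two systems then
determine the same $\Pv$ and $\sem{\cdot}$, and
Proposition~\ref{p:rules} gives the inclusions.
\end{proof}

\subsection{Natural deduction and sequent calculi}

The encodings in~\cite{miller} of the classical, intuitionistic, and
linear sequent calculi use only negative atoms, so they have no unsafe
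outputs. The encoding of natural deduction gives the atoms
$\lfloor\cdot\rfloor$ bias $+2$ and the atoms $\lceil\cdot\rceil$ bias
$-1$. Its positive atomic outputs are the final atoms of the rules
\[
\begin{array}{l@{\qquad}l}
\lfloor A\supset B\rfloor\mapsto\lceil A\rceil\Mapsto\lfloor B\rfloor &
\lfloor A\wedge B\rfloor\mapsto\lfloor A\rfloor\\[2pt]
\One\mapsto\lceil C\rceil\Mapsto\lfloor C\rfloor &
\lfloor A\wedge B\rfloor\mapsto\lfloor B\rfloor,
\end{array}
\]
where $A$, $B$, and $C$ are object-level formulas. All of these outputs
are of kind~(ii). Thus \F is complete for each of these encodings, with
its synthetic rules unchanged.

\subsection{Normal forms and clip}

The \B-proofs built in Proposition~\ref{p:sound} use \rn{init} only on
atoms, decide on one expression at a time, and decide only when the right
side consists of atoms and debts. Hence Proposition~\ref{p:main} yields
all three normal forms of \cite[Propositions~1, 6, and~7]{miller} at
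once for sequents $\vdash\Delta$. It also leads to the admissibility of
\rn{clip}, the cut rule of \textbf{PSF}, for such sequents.

\begin{prop}[Clip with an empty left side]
If $\vdash\Delta_1,E,\Upsilon$ and $E\vdash\Delta_2,\Upsilon$ have
\B-proofs, then so does $\vdash\Delta_1,\Delta_2,\Upsilon$.
\end{prop}

\begin{proof}
Work in \Fs. By Propositions~\ref{p:valid} and~\ref{p:rules},
$\sem{\Delta_1,\Upsilon}\sem{E}\subseteq\Pv$ and
$\sem{\Delta_2,\Upsilon}\subseteq\sem{E}$. So
$\sem{\Delta_1,\Upsilon,\Delta_2,\Upsilon}\subseteq\Pv$. Apply
Propositions~\ref{p:right} and~\ref{p:sound}, and contract $\Upsilon$.
\end{proof}

The version with further expressions on the left
\cite[Proposition~2]{miller} is not needed for completeness, and we do
not reprove it.

\section{Related work}

The systems \B and \F and the completeness statement are due to
Miller~\cite{miller}, whose argument is the only earlier one that we
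know. It first permutes right rules below left rules, which involves 24
pairs of rules and a multiset ordering, and then permutes left rules
among themselves. Neither step addresses the proviso $\dag$.

The theorem belongs to the family of focusing theorems that began with
Andreoli~\cite{andreoli}. Miller and Saurin~\cite{saurin} prove focusing
by transforming proofs. Laurent~\cite{laurent}, Liang and
Miller~\cite{liang}, and Simmons~\cite{simmons} derive it from cut
elimination for a weakly or fully focused calculus.

The monoid, the orthogonal, and the use of idempotents for structural
rules come from Girard's phase semantics~\cite{girard}. Building the
model from provability in the target calculus is Okada's
method~\cite{okada}. The closest work in technique is that of
Bastenhof~\cite{bastenhof}, who proves focusing for non-associative
Lambek calculi with such models, passing through an intermediate
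polarized calculus. Interpreting a formula by a set that is not closed
under double orthogonals is familiar from polarized
realizability~\cite{munch}. What is specific to the present proof is the
treatment of debts and of the two kinds of outputs, together with
condition (V2). That condition is needed because $\Mapsto$ keeps the
focus in its left premise, whereas the exponential $!$ of linear logic
gives it up.

\section{Conclusion}

The completeness of two-phase search in \textbf{PSF} comes down to two
facts. The rules of \B are inclusions between sets of states, and each
member of a specification denotes a set of provable states. The first
fact is checked one rule at a time, with no need to compare rules. The
second holds in \F exactly when the printed theorem does, and it always
holds once unsafe outputs may be released.

\end{document}
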